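\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ired}{\twoheadrightarrow}
\newcommand{\std}{\rightsquigarrow}
\newcommand{\sti}{\mathrel{\widehat{\rightsquigarrow}}}
\newcommand{\simhc}{\sim_{hc}}
\newcommand{\ulam}{\underline{\lambda}}
\newcommand{\rhs}[1]{r\langle #1\rangle}

\title[Confluence by Head Reduction]{Infinitary Combinatory Reduction Systems:\\ Confluence by Head Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ketema and Simonsen showed that a fully-extended, orthogonal infinitary Combinatory Reduction System (iCRS) is confluent once its hypercollapsing subterms are identified. We give a short, self-contained proof of their theorem, including infinite right-hand sides and reductions of any ordinal length. The proof rests on the observation that every such system, sequential or not, has a deterministic head reduction. It uses no residuals, developments, tiling diagrams, or compression.
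\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent \emph{Infinitary Combinatory Reduction Systems} (iCRSs), due to Ketema and Simonsen \cite{KS11}, combine rewriting with bound variables, infinite terms, and infinite reductions. They include both first-order infinitary rewriting \cite{KKSV95} and infinitary $\lambda$-calculus \cite{KKSV97}. A small example consists of a recursion operator and two projections:
\begin{align*}
\mu([x]Z(x)) & \to Z(\mu([x]Z(x))) \\
\mathtt{f}(Z) & \to Z \\
\mathtt{g}(Z) & \to Z
\end{align*}
These rules are orthogonal, yet they are not confluent for infinite reductions. The term $\mu([x]\mathtt{f}(\mathtt{g}(x)))$ reduces to $\mathtt{f}^\omega = \mathtt{f}(\mathtt{f}(\ldots))$ and to $\mathtt{g}^\omega$, and neither has a reduct other than itself. Both terms are \emph{hypercollapsing}: no reduction gets rid of the possibility of a collapsing step at the root. The main theorem of \cite{KS09} says that, in fully-extended, orthogonal iCRSs, such subterms are the only obstacle to confluence. We give a new proof of that theorem.

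{\bf The proof in brief, for specialists}: A \emph{head step} evaluates the arguments of a term just far enough to expose a left-hand side and then contracts the root. Orthogonality makes head steps deterministic, and every reduct of a term $s$ can follow the head reduction of $s$. If that head reduction has infinitely many collapsing steps, then all reducts of $s$ are hypercollapsing. If not, then any two reducts of $s$ eventually fall into step with it. At that point they have the same root symbol, and we continue with their arguments.

The proof in \cite{KS09} is the only earlier one for iCRSs that we know of. It superimposes two incomplete tiling diagrams, and it depends on compression, on the theory of developments and tilings \cite{KS11}, and on the existence of sound projection pairs, which is established in a further paper \cite{KS10}. None of this is needed here. From the theory of iCRSs we take only the definitions and the fact that a rewrite step is well defined. Our method builds on work of Endrullis and Polonsky \cite{EP13} and of Czajka \cite{C15,C20} on $\lambda$-calculus and first-order systems; the openings of Sections~\ref{sec:head} and~\ref{sec:confluence} say what is borrowed.

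\subsection{Overview and roadmap}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:head} develops head reduction, and Section~\ref{sec:confluence} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:nf} records the consequences for normal forms, and Section~\ref{sec:conclusion} closes with some questions.

\begin{figure}[ht]
\[
\xymatrix@R=0.6cm@C=0.8cm{
\txt{I}
 & \txt{Lemma \ref{lem:det}\\(Determinism)} \ar@{=>}[d] \ar@{=>}[dr]
 & \txt{Lemma \ref{lem:rhs}\\(Right-hand sides)} \ar@{=>}[d] \ar@{=>}[dl] \\
\txt{II}
 & \txt{Lemma \ref{lem:std}\\(Standardisation)} \ar@{=>}[d]
 & \txt{Lemma \ref{lem:sim}\\(Simulation)} \ar@{=>}[d] \ar@{=>}[dl] \\
\txt{III}
 & \txt{Lemma \ref{lem:hc}\\(Hypercollapsing terms)} \ar@{=>}[r]
 & \txt{Theorem \ref{thm:main}\\(Confluence modulo)}
}
\]
\caption{\label{fig:road}The main steps of the proof}
\end{figure}

Figure~\ref{fig:road} divides the proof into three parts. Part~I exploits the absence of overlaps and the finite chains property. Part~II relates head reduction to arbitrary reductions. Part~III recognises hypercollapsing terms by their head reductions and joins two reducts from the root downwards.

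\section{Preliminaries}
\label{sec:prelim}

\noindent The definitions in the first three subsections are those of \cite{KS09,KS11}. A reader who knows them needs only Notation~\ref{not:F} and Section~\ref{sec:skeletons}.

\subsection{Terms, meta-terms, and contexts}

\emph{Meta-terms} are the finite and infinite trees built from variables $x$, abstractions $[x]s$, applications $f(s_1,\ldots,s_n)$ of function symbols, and applications $Z(s_1,\ldots,s_n)$ of meta-variables. All arities are finite. A \emph{term} is a meta-term without meta-variables. We identify $\alpha$-equivalent meta-terms and use the variable convention; as in \cite{KS09}, fresh variables are always available. Distinct meta-terms have distance $2^{-d}$, where $d$ is the least depth at which they differ.

A \emph{context} is a term with any number of holes $\Box$, possibly infinitely many. Filling the holes of $C$ with terms $\vec u$ gives $C[\vec u]$, and this may capture variables. In contrast, applying a \emph{substitution} $\theta = [\vec y := \vec t\,]$ to $s$, written $s\theta$, avoids capture. Operations and relations are extended to sequences componentwise.

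\begin{notation}
\label{not:F}
A meta-term or context whose root is neither a meta-variable nor a hole is written $F(s_1,\ldots,s_n)$ or $F(\vec s)$. Here $F$ is a function symbol, a variable ($n=0$), or an abstraction $[x]$ ($n=1$). For a relation $R$ on terms, we put
\[
\widehat R = \{\, (F(\vec s), F(\vec t\,)) \mid s_i \mathrel{R} t_i \text{ for all } i \,\}.
\]
\end{notation}

\subsection{Valuations}
\label{sec:valuations}

A meta-term has the \emph{finite chains property} if it contains no infinite sequence of meta-variable occurrences, each at the root of an argument of the one before. A \emph{valuation} $\sigma$ assigns to each $n$-ary meta-variable an expression $\ulam x_1,\ldots,x_n.u$, with $u$ a term in which the $x_i$ are bound by $\ulam$. It maps each meta-term $m$ with the finite chains property to a unique term $\bar\sigma(m)$ \cite{KS11}, avoiding capture, according to
\[
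\bar\sigma(F(\vec m)) = F(\bar\sigma(\vec m)), \qquad
\bar\sigma(Z(\vec m)) = u[\vec x := \bar\sigma(\vec m)] \quad \text{if } \sigma(Z) = \ulam \vec x.u .
\]
By K\"onig's Lemma, only finitely many positions of $m$ have at most $d$ symbols other than meta-variables above them. These positions determine $\bar\sigma(m)$ down to depth $d$. Hence $\bar\sigma(m)$ is the limit of the values of $\bar\sigma$ on finite approximations of~$m$.

\subsection{Rewrite rules and reductions}

A \emph{rule} $l \to r$ consists of two closed meta-terms. The left-hand side $l$ is finite, its root is a function symbol, and the arguments of each of its meta-variables are distinct bound variables. The right-hand side $r$ has the finite chains property and uses only meta-variables of $l$. The rule is \emph{collapsing} if $r$ has a meta-variable at the root. An \emph{iCRS} is a set of rules over some signature. A term $\bar\sigma(l)$ is a \emph{redex}, called collapsing if the rule is. A \emph{step} has the form $C[\bar\sigma(l)] \to C[\bar\sigma(r)]$ with $C$ a one-hole context, and its \emph{depth} is that of the hole.

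An iCRS is \emph{fully-extended} if, in each left-hand side, every meta-variable has all variables bound above it among its arguments. It is \emph{orthogonal} if it is \emph{left-linear}, meaning that no left-hand side repeats a meta-variable, and has no overlaps. The latter means the following. Let $l$ and $l'$ be left-hand sides with their meta-variables renamed apart, and let $l|_p$ be a subterm of $l$ whose root is not a meta-variable. If $\bar\sigma(l|_p) = \bar\sigma(l')$ for some $\sigma$, then $p$ is the root position and the two rules are the same.

\emph{From now on we fix a fully-extended, orthogonal iCRS.}

A \emph{strongly convergent reduction} of ordinal length $\alpha$ is a sequence $(s_\beta)_{\beta \leq \alpha}$ with steps $s_\beta \to s_{\beta+1}$, such that whenever $\beta$ approaches a limit ordinal $\gamma \leq \alpha$ from below, $s_\beta$ tends to $s_\gamma$ and the depth of the steps tends to infinity. We then write $s_0 \ired s_\alpha$. For finite reductions we write $\to^*$. Three facts are immediate from the definition.
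\begin{enumerate}[(R1)]
\item A strongly convergent reduction of limit length has a non-empty final segment without root steps.
\item If $F(\vec s) \ired t$ has length $\alpha$ and no root steps, then $t = F(\vec t\,)$, and the steps in the $i$th argument form a reduction $s_i \ired t_i$ of length at most $\alpha$.
\item If $s_0 \to^* s_1 \to^* \cdots$ and all steps of $s_d \to^* s_{d+1}$ have depth at least $d$, then $\lim_d s_d$ exists and $s_0 \ired \lim_d s_d$.
\end{enumerate}

\subsection{Skeletons}
\label{sec:skeletons}

It is convenient to treat left-hand sides as contexts.

\begin{defi}
Let $l \to r$ be a rule, and let $Z_1(\vec x_1), \ldots, Z_k(\vec x_k)$ be the meta-variable applications in $l$, from left to right. Replacing them by holes gives the \emph{skeleton} $L$ of the rule. For terms $\vec u = u_1,\ldots,u_k$ we put
\[
\rhs{\vec u} = \bar\sigma(r), \quad \text{where } \sigma(Z_j) = \ulam \vec x_j.u_j .
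\]
A \emph{piece} is a subcontext of a skeleton other than $\Box$. It is \emph{proper} if it occurs below the root. An \emph{instance} of a piece $P$ is a term $P[\vec u]$, for any choice of names for the variables bound in $P$.
\end{defi}

The valuation $\sigma$ exists by left-linearity. By full-extendedness, all variables bound above the $j$th hole are among $\vec x_j$, so $\bar\sigma(l) = L[\vec u]$ for \emph{arbitrary} terms $\vec u$. Conversely, any valuation has this form on $Z_1,\ldots,Z_k$ once the variables of $l$ are chosen fresh. Thus the root steps are exactly the steps $L[\vec u] \to \rhs{\vec u}$. We shall use two further facts.
\begin{enumerate}
\item[(O)] Skeletons of different rules have no common instance. Neither do a proper piece and a skeleton.
\item[(S)] If $\theta$ neither replaces nor introduces a variable of $L$, then $\rhs{\vec u}\theta = \rhs{\vec u\theta}$.
\end{enumerate}
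Fact (O) holds because a common instance would be an overlap. For finite $r$, which is closed, (S) is the usual substitution lemma. It extends to infinite $r$ by taking limits as in Section~\ref{sec:valuations}.

\section{Head reduction}
\label{sec:head}

\noindent Ketema and Simonsen remark that the head reduction of $\lambda$-calculus does not generalise properly to iCRSs \cite[Section~4]{KS09}. Indeed, the shape of a term need not tell us which argument to evaluate first. We avoid this choice by treating the evaluation of the arguments and the ensuing root step as a single step. Evaluating an argument only as far as a pattern demands is familiar from lazy functional programming. Kesner, Lombardi, and R\'{\i}os \cite{KLR11} use this idea to prove standardisation for a finitary pattern calculus.

From head steps we build a coinductive notion of standard reduction. For infinitary $\lambda$-calculus this construction is due to Endrullis and Polonsky \cite{EP13}, and it has finitary precursors in \cite{P75,K00}. Lemmas~\ref{lem:rhs}, \ref{lem:lhs}, and~\ref{lem:std} follow the plan of those standardisation proofs. A similar treatment of left- and right-hand sides underlies proofs of compression \cite{KKSV95,KS11,CS26}.

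\subsection{Head steps}

\begin{defi}
\label{def:head}
We define $s \rhd_P \vec u$, read `$s$ \emph{matches} the piece $P$ with arguments $\vec u$', and the \emph{head steps} $s \mapsto t$ by simultaneous induction.
\begin{enumerate}[(1)]
\item Let $P = F(P_1,\ldots,P_n)$. Then $F(s_1,\ldots,s_n) \rhd_P \vec u_1,\ldots,\vec u_n$ if, for each $i$, either
\begin{itemize}
\item $P_i = \Box$ and $\vec u_i$ is the single term $s_i$, or
\item $P_i \neq \Box$ and $s_i \mapsto^* a \rhd_{P_i} \vec u_i$ for some term $a$.
\end{itemize}
\item If $s \rhd_L \vec u$ for the skeleton $L$ of a rule $l \to r$, then $s \mapsto \rhs{\vec u}$. This head step \emph{uses} that rule, and it is \emph{collapsing} if the rule is.
\end{enumerate}
\end{defi}

Derivations by these clauses are finite trees, even when the terms are infinite. In the first clause, each $P_i \neq \Box$ is a proper piece.

Renaming a bound variable of $P$ to a fresh one, in $P$ and in the arguments within its scope, preserves $s \rhd_P \vec u$ and the size of its derivation. It changes neither $P[\vec u]$ nor the result of a head step. We therefore take the bound variables of pieces fresh for the terms at hand. When comparing two pieces, we let abstractions at the same position bind the same variable.

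\begin{exa}
Take $\mathtt{f}(Z) \to Z$ together with a variant of Berry's well-known non-sequential rules:
\[
\mathtt{h}(\mathtt{a},\mathtt{b},Z) \to Z \qquad
\mathtt{h}(\mathtt{b},Z,\mathtt{a}) \to Z \qquad
\mathtt{h}(Z,\mathtt{a},\mathtt{b}) \to Z .
\]
No argument of $\mathtt{h}$ is inspected by all three rules. Since $\mathtt{f}(\mathtt{a}) \mapsto \mathtt{a}$, the term $\mathtt{h}(\mathtt{f}^\omega,\mathtt{f}(\mathtt{a}),\mathtt{b})$ matches the third skeleton and has a head step to $\mathtt{f}^\omega$. An attempt to match either of the other skeletons would evaluate $\mathtt{f}^\omega$ forever, and so yields no derivation.
\end{exa}

\begin{lem}
\label{lem:basic}
Let $P$ be a piece and $\theta$ a substitution.
\begin{enumerate}[\upshape(1)]
\item $P[\vec u] \rhd_P \vec u$.
\item If $s \mapsto t$, then $s \to^* t$. If the head step is collapsing, then $s$ reduces to a collapsing redex.
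\item If $s \mapsto t$, then $s\theta \mapsto t\theta$, using the same rule.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is an induction on $P$, with all head reductions empty. For (2), induction on derivations shows that $s \rhd_P \vec u$ implies $s \to^* P[\vec u]$, and that a head step unfolds to $s \to^* L[\vec u] \to \rhs{\vec u}$.

We prove (3) by induction on derivations, together with the statement that $s \rhd_P \vec u$ implies $s\theta \rhd_P \vec u\theta$ if $\theta$ neither replaces nor introduces a variable of $P$. In the first clause of Definition~\ref{def:head}, the condition on $\theta$ gives $F(\vec s)\theta = F(\vec s\theta)$, and the induction hypothesis applies to the premises. In the second clause, choose the variables of $L$ fresh for $\theta$, and use the induction hypothesis and (S).
\end{proof}

\begin{lem}[Determinism]
\label{lem:det}
All head steps from a given term use the same rule and have the same result. A term that matches a proper piece has no head step.
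\end{lem}

\begin{proof}
By (O), both assertions follow from this claim: \emph{if $s \rhd_P \vec u$ and $s \rhd_Q \vec v$, then $P$ and $Q$ have a common instance, and $\vec u = \vec v$ in case $P = Q$.}

We use induction on the total size of the two derivations. Write $s = F(\vec s)$, $P = F(\vec P)$, and $Q = F(\vec Q)$. It suffices to prove the conclusion for $P_i$, $Q_i$, $\vec u_i$, and $\vec v_i$, for each $i$. This is trivial if $P_i$ or $Q_i$ is a hole. Otherwise, the derivations have premises
\[
s_i \mapsto^* a \rhd_{P_i} \vec u_i
\qquad \text{and} \qquad
s_i \mapsto^* b \rhd_{Q_i} \vec v_i .
\]
The induction hypothesis applies to the two displayed matches and to the matches underlying the displayed head steps. With (O), it shows that the two head reductions agree step by step until one of them ends. Neither can be longer than the other, for then $a$ or $b$ would match both a proper piece and a skeleton, contrary to the induction hypothesis and (O). So $a = b$, and the induction hypothesis for the two displayed matches gives the conclusion.
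\end{proof}

Each term thus has exactly one maximal sequence of head steps, finite or infinite. We call it \emph{the head reduction} of the term.

\begin{defi}
$H$ is the set of terms whose head reduction has infinitely many collapsing head steps.
\end{defi}

If $s \mapsto t$, then $s \in H$ if and only if $t \in H$. By Lemma~\ref{lem:basic}(3), $H$ is closed under substitution.

\subsection{Standard reduction}

A standard reduction performs finitely many head steps and then continues in the same way in the arguments. We also allow it to exchange terms from a set $U$. \emph{Throughout, $U$ is either $\emptyset$ or $H$.} The first choice will show that $H$ is the set of hypercollapsing terms, and the second will give confluence modulo.

\begin{defi}
For a relation $R$ on terms, let $\Phi(R)$ consist of the pairs $(s,t)$ such that
\[
s, t \in U \qquad \text{or} \qquad s \mapsto^* a \mathrel{\widehat R} t \ \text{ for some term } a .
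\]
The relation $\std_U$ is the greatest fixed point of the monotone operator $\Phi$. We omit the subscript when $U$ is clear or either choice is allowed.
\end{defi}

Thus $R \subseteq \Phi(R)$ implies $R \subseteq {\std}$; this is the only form of coinduction we use. Taking the identity for $R$ shows that $\std$ is reflexive. Like $\mapsto$, it is invariant under permutations of the variables. Following Notation~\ref{not:F}, $s \sti t$ means that $s = F(\vec s)$ and $t = F(\vec t\,)$ with $\vec s \std \vec t$.

Each $\Phi(R)$, and in particular $\std$, is closed under \emph{head expansion}: if $s \mapsto^* s'$ and $(s',t) \in \Phi(R)$, then $(s,t) \in \Phi(R)$.

The first lemma handles the nesting of subterms caused by a rewrite step.

\begin{lem}[Right-hand sides]
\label{lem:rhs}
Let $l \to r$ be a rule and $\vec u \std \vec v$. Then $\rhs{\vec u} \std \rhs{\vec v}$. If the rule is not collapsing, then $\rhs{\vec u} \sti \rhs{\vec v}$.
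\end{lem}

\begin{proof}
Let $\sigma(Z_j) = \ulam \vec x_j.u_j$ and $\tau(Z_j) = \ulam \vec x_j.v_j$. Let $m, m_1, m_2, \ldots$ range over the meta-terms with the finite chains property whose meta-variables occur in $l$, and put $\pi(m) = (\bar\sigma(m), \bar\tau(m))$. Let $R$ consist of all pairs
\begin{equation}
\label{eq:pair}
\bigl(\, a[\vec y := \bar\sigma(\vec m)],\ b[\vec y := \bar\tau(\vec m)] \,\bigr)
\qquad \text{with } a \std b .
\end{equation}
Taking $a = b = y_1$ shows that every $\pi(m)$ is in $R$. Hence $\pi(m) \in \widehat R \subseteq \Phi(R)$ whenever the root of $m$ is not a meta-variable.

We claim that \emph{the pair \eqref{eq:pair} is in $\Phi(R)$ if all $\pi(m_i)$ are}. Unfolding $a \std b$ gives three cases.
\begin{itemize}
\item $a, b \in U$. Then both components are in $U$, which is closed under substitution.
\item $a \mapsto^* y_i = b$ for some $i$. By Lemma~\ref{lem:basic}(3), the first component head reduces to $\bar\sigma(m_i)$. The second is $\bar\tau(m_i)$. So the pair is a head expansion of $\pi(m_i)$.
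\item $a \mapsto^* F(\vec a)$ and $b = F(\vec b)$, with $\vec a \std \vec b$ and $F$ not among $\vec y$. Both substitutions pass through $F$. So, by Lemma~\ref{lem:basic}(3), the pair is a head expansion of a pair in $\widehat R$.
\end{itemize}
This proves the claim.

Suppose that $\pi(m) \notin \Phi(R)$ for some $m$. Then $m = Z_j(\vec m)$ for some $j$, and $\pi(m)$ is the pair \eqref{eq:pair} with $a = u_j$, $b = v_j$, and $\vec y = \vec x_j$. By the claim, $\pi(m_i) \notin \Phi(R)$ for some argument $m_i$. Repeating this yields an infinite chain of meta-variables in $m$, which is impossible.

So every $\pi(m)$ is in $\Phi(R)$, and the claim gives $R \subseteq \Phi(R)$. Hence $R \subseteq {\std}$. The lemma follows, since $\pi(r) \in R$, and $\pi(r) \in \widehat R$ if the rule is not collapsing.
\end{proof}

The next two lemmas carry matches along $\sti$, first from right to left and then from left to right.

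\begin{lem}[Left-hand sides]
\label{lem:lhs}
If $P$ is a piece and $s \sti P[\vec v]$, then $s \rhd_P \vec u$ for some $\vec u$ with $\vec u \std \vec v$.
\end{lem}

\begin{proof}
We use induction on $P = F(\vec P)$. We have $s = F(\vec s)$ with $s_i \std P_i[\vec v_i]$. If $P_i = \Box$, let $\vec u_i$ be $s_i$. Otherwise $P_i[\vec v_i]$ matches the proper piece $P_i$ by Lemma~\ref{lem:basic}(1). By Lemma~\ref{lem:det} it has no head step, so it is not in $U$. Therefore $s_i \mapsto^* a \sti P_i[\vec v_i]$ for some $a$, and the induction hypothesis gives $a \rhd_{P_i} \vec u_i$ with $\vec u_i \std \vec v_i$. Now apply Definition~\ref{def:head}(1).
\end{proof}

\begin{lem}[Simulation]
\label{lem:sim}
Let $s \sti t$.
\begin{enumerate}[\upshape(1)]
\item If $s \rhd_P \vec u$, then $t \rhd_P \vec v$ for some $\vec v$ with $\vec u \std \vec v$.
\item If $s \mapsto s'$, then there is a head step $t \mapsto t'$ using the same rule, with $s' \std t'$. If the rule is not collapsing, then $s' \sti t'$.
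\end{enumerate}
\end{lem}

\begin{proof}
We use simultaneous induction on the derivations of $s \rhd_P \vec u$ and $s \mapsto s'$, for all $t$ at once. Part (2) follows from (1), applied to the match underlying the head step, and Lemma~\ref{lem:rhs}.

For (1), write $P = F(\vec P)$, $s = F(\vec s)$, and $t = F(\vec t\,)$ with $\vec s \std \vec t$. If $P_i = \Box$, let $\vec v_i$ be $t_i$. Otherwise the derivation has premises
\[
s_i = a_0 \mapsto a_1 \mapsto \cdots \mapsto a_n \rhd_{P_i} \vec u_i .
\]
By Lemma~\ref{lem:det}, this is the whole head reduction of $s_i$. In particular, no $a_j$ is in $U$. As $s_i \std t_i$, we have $a_j \sti t_i$ for some $j$. We may therefore take the largest $j \leq n$ for which there is a term $b$ with $t_i \mapsto^* b$ and $a_j \sti b$.

If $j < n$, then the induction hypothesis (2) gives $b \mapsto b'$ with $a_{j+1} \std b'$. Hence $a_k \sti b'$ for some $k > j$, contrary to the choice of $j$. So $j = n$, and the induction hypothesis (1) gives $b \rhd_{P_i} \vec v_i$ with $\vec u_i \std \vec v_i$. Now apply Definition~\ref{def:head}(1).
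\end{proof}

Finally, $\std$ absorbs arbitrary reductions. This is the only transfinite induction in the paper.

\begin{lem}[Standardisation]
\label{lem:std}
Suppose that $U$ is closed under $\ired$. If $s \std t \ired t'$, then $s \std t'$.
\end{lem}

\begin{proof}
We first treat a single step $t \to t'$, by induction on its depth. If $s,t \in U$, then $t' \in U$ and we are done. Otherwise $s \mapsto^* a \sti t$ for some $a$. If the step takes place in an argument of $t$, then $a \sti t'$ by the induction hypothesis. If it is a root step $L[\vec v] \to \rhs{\vec v}$, then Lemma~\ref{lem:lhs} gives $a \rhd_L \vec u$ with $\vec u \std \vec v$. By Lemma~\ref{lem:rhs},
\[
s \mapsto^* a \mapsto \rhs{\vec u} \std \rhs{\vec v} = t' .
\]
In either case $s \std t'$.

We now use induction on the length $\alpha$ of $t \ired t'$. The case $\alpha = 0$ is trivial, and the successor case follows from the above. For a limit $\alpha$, let $R$ consist of all pairs $(s,t')$ such that $s \std t \ired t'$ for some $t$ and some reduction of length at most $\alpha$. It suffices to show that $R \subseteq \Phi(R)$.

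Given such a pair, split the reduction as $t \ired b \ired t'$, where the first part is shorter than $\alpha$ and the second has no root steps. If the length is $\alpha$, this is possible by (R1); otherwise take the second part empty. The induction hypothesis gives $s \std b$. If $s, b \in U$, then $s, t' \in U$. Otherwise $s \mapsto^* F(\vec a)$ and $b = F(\vec b)$ with $\vec a \std \vec b$. By (R2), $t' = F(\vec c)$ with reductions $b_i \ired c_i$ of length at most $\alpha$, so that $a_i \mathrel{R} c_i$ for all $i$. In both cases $(s,t') \in \Phi(R)$.
\end{proof}

\section{Confluence}
\label{sec:confluence}

\noindent Confluence modulo hypercollapsing subterms was proved for first-order systems in \cite{KKSV95}, for $\lambda$-calculus in \cite{KKSV97}, and for iCRSs in \cite{KS09}. Czajka gave coinductive proofs for nearly orthogonal first-order systems \cite{C15} and for $\lambda$-calculus \cite{C20}. These are the closest to ours. From them we take the plan of comparing both reducts with a standard reduction of their common source.

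In \cite{C20}, that reduction computes a unique normal form in which all root-active subterms are identified. A term is root-active if each of its reducts reduces to a redex. In an iCRS such a term need not be hypercollapsing, so identifying these terms would give a weaker theorem. Lemma~\ref{lem:join} deals with them by means of the last assertion of Lemma~\ref{lem:sim}.

\subsection{Hypercollapsingness}

\begin{defi}
A term $s$ is \emph{hypercollapsing} if, whenever $s \ired t$, there is a collapsing redex $t'$ with $t \ired t'$.
\end{defi}

The goal of this subsection is the following counterpart of \cite[Lemma~4.5]{KS09}.

\begin{lem}
\label{lem:hc}
The hypercollapsing terms are exactly the terms in $H$.
\end{lem}

We first show that membership of $H$ is preserved.

\begin{lem}
\label{lem:pres}
Let $s \in H$.
\begin{enumerate}[\upshape(1)]
\item If $s \std t$, for either choice of $U$, then $t \in H$.
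\item If $s \ired t$, then $t \in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (1) fails. Among all pairs $s \std t$ with $s \in H$ and $t \notin H$, choose one for which the head reduction of $t$ has the fewest collapsing steps. As $t \notin U$, we have $s \mapsto^* a \sti t$ for some $a \in H$. Apply Lemma~\ref{lem:sim}(2) along the head reduction of $a$, up to and including its first collapsing step. This is possible because the earlier steps preserve $\sti$. We obtain $a \mapsto^* a'$ and $t \mapsto^* t'$ with $a' \std t'$, where $t \mapsto^* t'$ contains a collapsing step. Since $a' \in H$ and $t' \notin H$, this contradicts the choice of the pair.

For (2), Lemma~\ref{lem:std} with $U = \emptyset$ turns $s \std_\emptyset s \ired t$ into $s \std_\emptyset t$, and (1) applies.
\end{proof}

By (2), the hypothesis of Lemma~\ref{lem:std} holds for $U = H$ as well.

\begin{proof}[Proof of Lemma \ref{lem:hc}]
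If $s \in H$ and $s \ired t$, then $t \in H$ by Lemma~\ref{lem:pres}. So $t$ reduces to a collapsing redex by Lemma~\ref{lem:basic}(2). Hence $s$ is hypercollapsing.

If $s \notin H$, then $s \mapsto^* t$ for some $t$ whose head reduction has no collapsing step. Suppose that $s$ is hypercollapsing. As $s \to^* t$, we have $t \ired L[\vec v]$ for the skeleton $L$ of some collapsing rule. Lemma~\ref{lem:std} with $U = \emptyset$ gives $t \mapsto^* a \sti L[\vec v]$ for some $a$. By Lemma~\ref{lem:lhs}, $a$ matches $L$. So $a$ has a collapsing head step, contrary to the choice of~$t$.
\end{proof}

\subsection{Confluence modulo}

From here on, $U = H$.

\begin{defi}
We write $s \simhc t$ if $s = C[\vec a]$ and $t = C[\vec b]$, where the context $C$ may have infinitely many holes and all terms in $\vec a$ and $\vec b$ are hypercollapsing.
\end{defi}

\begin{prop}
\label{prop:equiv}
The relation $\simhc$ is contained in $\std$ and is an equivalence relation.
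\end{prop}

\begin{proof}
By Lemma~\ref{lem:hc}, $\simhc$ is the greatest relation $R$ such that
\begin{equation}
\label{eq:sim}
R \subseteq (H \times H) \cup \widehat R .
\end{equation}
Indeed, $\simhc$ satisfies \eqref{eq:sim}, as one sees from the root of $C$. Conversely, given a pair in such an $R$, we build $C$ from the root downwards, placing a hole at each pair in $H \times H$ and copying the common root symbol otherwise.

By \eqref{eq:sim} we have ${\simhc} \subseteq \Phi(\simhc)$, so ${\simhc} \subseteq {\std}$. Reflexivity and symmetry are clear. Let $s \simhc t \simhc w$. If one of the three terms is in $H$, then all are, by symmetry and Lemma~\ref{lem:pres}(1). Otherwise they have the same root symbol, and their arguments satisfy $s_i \simhc t_i \simhc w_i$. So the composition of $\simhc$ with itself satisfies \eqref{eq:sim}, which proves transitivity.
\end{proof}

Call two terms $a$ and $b$ \emph{cognate} if $c \std a$ and $c \std b$ for some term $c$.

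\begin{lem}
\label{lem:join}
If $a$ and $b$ are cognate, then either $a, b \in H$, or $a \mapsto^* F(\vec a)$ and $b \mapsto^* F(\vec b)$ for some $F$, with $a_i$ and $b_i$ cognate for all $i$.
\end{lem}

\begin{proof}
Let $c \std a$ and $c \std b$. If $c \in H$, then $a, b \in H$ by Lemma~\ref{lem:pres}(1). Otherwise, let $c = c_0 \mapsto c_1 \mapsto \cdots$ be the head reduction of $c$. It has finitely many collapsing steps, and no $c_k$ is in $H$. Put
\[
K(a) = \{\, k \mid a \mapsto^* a' \text{ and } c_k \sti a' \text{ for some } a' \,\}.
\]
This set is non-empty because $c \std a$. Suppose that $k \in K(a)$, with witness $a'$, and that $c_{k+1}$ exists. Lemma~\ref{lem:sim}(2) gives $a' \mapsto a''$ with $c_{k+1} \std a''$, so $K(a)$ contains an index greater than $k$. If $c_k \mapsto c_{k+1}$ is not collapsing, the same lemma gives $k+1 \in K(a)$.

Hence $K(a)$ contains the last index if the head reduction of $c$ is finite, and all sufficiently large indices if it is infinite. The same holds for $K(b)$, so the two sets share an index $k$. Write $c_k = F(\vec e)$. Then $a \mapsto^* F(\vec a)$ and $b \mapsto^* F(\vec b)$ with $\vec e \std \vec a$ and $\vec e \std \vec b$.
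\end{proof}

Iterating this lemma proves the theorem of Ketema and Simonsen \cite[Theorem~4.17]{KS09}.

\begin{thm}
\label{thm:main}
Every fully-extended, orthogonal iCRS is confluent modulo $\simhc$. That is, if $s \simhc t$, $s \ired s'$, and $t \ired t'$, then there are $s''$ and $t''$ with $s' \ired s''$, $t' \ired t''$, and $s'' \simhc t''$.
\end{thm}

\begin{proof}
We have $s \std s$ by reflexivity and $s \std t$ by Proposition~\ref{prop:equiv}. Lemma~\ref{lem:std} gives $s \std s'$ and $s \std t'$, so $s'$ and $t'$ are cognate.

For each $d \in \mathbb{N}$ we construct terms $s_d$ and $t_d$ that fill the same finite context $C_d$. Each hole of $C_d$ is either \emph{frozen}, and then holds a term of $H$ on both sides, or \emph{active}, and then lies at depth $d$ and holds two cognate terms. Start with $s_0 = s'$, $t_0 = t'$, and a single active hole $C_0 = \Box$.

To pass from $d$ to $d+1$, apply Lemma~\ref{lem:join} to each of the finitely many active holes. If both terms are in $H$, freeze the hole. Otherwise perform the two head reductions given by the lemma, and replace the hole by $F(\Box,\ldots,\Box)$ with the new holes active. By Lemma~\ref{lem:basic}(2), this yields finite reductions $s_d \to^* s_{d+1}$ and $t_d \to^* t_{d+1}$ whose steps have depth at least $d$.

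By (R3), $s' \ired s'' = \lim_d s_d$ and $t' \ired t'' = \lim_d t_d$. The contents of a frozen hole never change. So $s''$ and $t''$ both arise by filling the context $\lim_d C_d$ with terms of $H$, and $s'' \simhc t''$ by Lemma~\ref{lem:hc}.
\end{proof}

\begin{exa}
Take the rules $\mathtt{k}(Z) \to \mathtt{k}(\mathtt{c}(Z))$ and $\mathtt{f}(Z) \to Z$. The head reduction
\[
\mathtt{k}(\mathtt{f}(\mathtt{a})) \mapsto \mathtt{k}(\mathtt{c}(\mathtt{f}(\mathtt{a}))) \mapsto \mathtt{k}(\mathtt{c}(\mathtt{c}(\mathtt{f}(\mathtt{a})))) \mapsto \cdots
\]
is infinite and has no collapsing step. Its first term is root-active but not hypercollapsing. For the reducts $\mathtt{k}(\mathtt{a})$ and $\mathtt{k}(\mathtt{c}(\mathtt{f}(\mathtt{a})))$, the index sets in the proof of Lemma~\ref{lem:join} are $\{0,1,\ldots\}$ and $\{1,2,\ldots\}$. If we choose the index $1$, the construction makes one head step from $\mathtt{k}(\mathtt{a})$ and then leaves the root alone. It ends in $\mathtt{k}(\mathtt{c}(\mathtt{a}))$ on both sides.
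\end{exa}

\section{Normal form properties}
\label{sec:nf}

\noindent The consequences drawn in \cite{KS09} follow as they do there. A \emph{normal form} is a term without redexes. Two terms are \emph{convertible} if they are related by the least equivalence relation containing $\ired$.

\begin{cor}
In a fully-extended, orthogonal iCRS, a term that is convertible to a normal form reduces to it. Hence convertible normal forms are equal, and each term reduces to at most one normal form.
\end{cor}

\begin{proof}
Let $t$ be a normal form and $s \ired s'$. It suffices to show that $s \ired t$ if and only if $s' \ired t$. One direction is concatenation. For the other, let $s \ired t$. As $t$ reduces only to itself, Theorem~\ref{thm:main} gives $s' \ired s'' \simhc t$. No subterm of $t$ reduces to a redex, so none is hypercollapsing, and $s'' = t$.
\end{proof}

\section{Conclusion and suggestions for future work}
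\label{sec:conclusion}

\noindent The head reduction of a term determines whether the term is hypercollapsing, and it provides a sequence along which any two reducts can be brought into step. This is enough for confluence modulo hypercollapsing subterms. The hypotheses have separate roles. Left-linearity and full-extendedness let us treat left-hand sides as contexts, the absence of overlaps gives Lemma~\ref{lem:det}, and the finite chains property gives Lemma~\ref{lem:rhs}.

Orthogonality cannot be relaxed to weak orthogonality, since uniqueness of normal forms then fails even for first-order systems \cite{EGHKO14}. We end with two questions.
\begin{itemize}
\item Ketema and Simonsen ask which iCRSs are confluent without any identification \cite{KS09}. Does the description of hypercollapsing terms in Lemma~\ref{lem:hc} lead to an answer?
\item Czajka's proof for $\lambda$-calculus has been checked in a proof assistant \cite{C20}. Can that formalisation be extended to iCRSs along the lines given here?
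\end{itemize}

\begin{thebibliography}{99}

\bibitem{CS26}
R.~Cerda and A.~Saurin.
Compression for coinductive rewriting and the cut-elimination of non-wellfounded proofs.
In \emph{Mathematical Foundations of Computer Science (MFCS 2026)}, volume 386 of \emph{LIPIcs}, 2026. arXiv:2510.08420.

\bibitem{C15}
{\L}.~Czajka.
Confluence of nearly orthogonal infinitary term rewriting systems.
In \emph{Rewriting Techniques and Applications (RTA 2015)}, volume 36 of \emph{LIPIcs}, pages 106--126, 2015.

\bibitem{C20}
{\L}.~Czajka.
A new coinductive confluence proof for infinitary lambda calculus.
\emph{Logical Methods in Computer Science}, 16(1:31), 2020.

\bibitem{EGHKO14}
J.~Endrullis, C.~Grabmayer, D.~Hendriks, J.~W. Klop, and V.~van Oostrom.
Infinitary term rewriting for weakly orthogonal systems: Properties and counterexamples.
\emph{Logical Methods in Computer Science}, 10(2:7), 2014.

\bibitem{EP13}
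J.~Endrullis and A.~Polonsky.
Infinitary rewriting coinductively.
In \emph{Types for Proofs and Programs (TYPES 2011)}, volume 19 of \emph{LIPIcs}, pages 16--27, 2013.

\bibitem{K00}
R.~Kashima.
A proof of the standardization theorem in $\lambda$-calculus.
Research report, Tokyo Institute of Technology, 2000.

\bibitem{KKSV95}
R.~Kennaway, J.~W. Klop, R.~Sleep, and F.-J. de~Vries.
Transfinite reductions in orthogonal term rewriting systems.
\emph{Information and Computation}, 119(1):18--38, 1995.

\bibitem{KKSV97}
R.~Kennaway, J.~W. Klop, R.~Sleep, and F.-J. de~Vries.
Infinitary lambda calculus.
\emph{Theoretical Computer Science}, 175(1):93--125, 1997.

\bibitem{KLR11}
D.~Kesner, C.~Lombardi, and A.~R\'{\i}os.
A standardisation proof for algebraic pattern calculi.
In \emph{Higher-Order Rewriting (HOR 2010)}, EPTCS, 2011. arXiv:1102.3734.

\bibitem{KS09}
J.~Ketema and J.~G. Simonsen.
Infinitary combinatory reduction systems: Confluence.
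\emph{Logical Methods in Computer Science}, 5(4:3), 2009. arXiv:0910.4081.

\bibitem{KS10}
J.~Ketema and J.~G. Simonsen.
Infinitary combinatory reduction systems: Normalising reduction strategies.
\emph{Logical Methods in Computer Science}, 6(1:7), 2010.

\bibitem{KS11}
J.~Ketema and J.~G. Simonsen.
Infinitary combinatory reduction systems.
\emph{Information and Computation}, 209(6):893--926, 2011.

\bibitem{P75}
G.~D. Plotkin.
Call-by-name, call-by-value and the $\lambda$-calculus.
\emph{Theoretical Computer Science}, 1(2):125--159, 1975.

\end{thebibliography}

\end{document}
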